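\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Lm}{\Lambda}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\title{Probing Compositeness with the 13 TeV CMS $eejj$ Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If leptons are composite, the electron may have a color octet partner $e_8$ that decays to an electron and a gluon through an operator suppressed by the compositeness scale $\Lm$. Existing recasts of LHC data exclude its mass $M$ below 1.55 TeV, or below about 2 TeV when $\Lm\approx M$. In this letter, we recast a cut-based 13 TeV CMS search that found no $eejj$ event with four-body mass above 4.5 TeV. We bound the signal efficiency analytically, allowing for arbitrary spin correlations and resumming the energy loss of the gluon jets. We also show that electron exchange cannot lower the tree level pair production rate by more than the fraction $8/63$. We obtain $M>2.5$ TeV at 95\% CL for all $M\le\Lm\lesssim10^6$ TeV. An estimate of the single production extends the limit to about 2.7 TeV at $\Lm\approx M$. If the multivariate selection of the latest CMS leptoquark search is as efficient for the $e_8$ as for leptoquarks, these two limits become 2.74 TeV and about 2.9 TeV.
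\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The repeated pattern of quarks and leptons in the Standard Model (SM) has long suggested that they are bound states of common constituents, confined at some scale $\Lm$~\cite{preons}. If the constituents of leptons carry color, the spectrum can contain color octet fermions with lepton number, called leptogluons (LGs)~\cite{octets}. The LHC would produce them in pairs through QCD, and singly at a rate controlled by $\Lm$~\cite{MM}. The first generation charged LG, $e_8$, decays to an electron and a jet, as a leptoquark (LQ) does.

The LHC limits on its mass $M$ come from recasts of LQ searches. Gon\c{c}alves-Netto {\it et al.}~\cite{GN} obtained $M>1.2$--1.3 TeV from the 7 TeV data. Mandal, Mitra and Seth~\cite{MMS} combined the pair and the single productions and used the 8 TeV CMS $eejj$ and $eej$ data. They excluded $M\lesssim1.55$ TeV irrespective of $\Lm$, and masses up to about 2 TeV at $\Lm\approx M$. To our knowledge, these are still the strongest limits derived from data. Later, Almeida {\it et al.}~\cite{Almeida} studied resonant electron-gluon fusion. They projected a sensitivity to $M\lesssim1.8$ TeV for $\Lm<2$ TeV with 139 fb$^{-1}$, and to $\Lm\lesssim4$ TeV for $M=2$ TeV with 3 ab$^{-1}$. Prospects for LGs at muon colliders are discussed in Ref.~\cite{Han}.

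CMS has now completed its $eejj$ LQ search with 138 fb$^{-1}$ at 13 TeV~\cite{CMSLQ}. That search uses boosted decision trees (BDTs) trained on spin-0 particles decaying to quark jets, so its efficiency for a LG cannot be calculated from the published description. We therefore base our main limit on the CMS search for excited electrons ($e^*$) in the same final state~\cite{CMSstar}. It has a few loose cuts, and the lower edge of its empty highest bin lies just below the threshold for a pair of 2.5 TeV LGs. This allows us to bound the efficiency analytically. We use no event simulation of our own. All our numbers follow from published inputs and the formulas below.

In the next section we describe the signal. In section~\ref{sec:recast} we derive the efficiency and the limits, in section~\ref{sec:future} we consider a larger data set, and in section~\ref{sec:end} we conclude.

\section{Leptogluon Signals}\label{sec:signal}

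We use the model of Ref.~\cite{MMS}, a Dirac octet with
\begin{align}
\mathcal L={}&\bar e_8^a\,(i\gamma^\mu D_\mu-M)^{ab}e_8^b\nonumber\\
&+\Big(\frac{g_s}{2\Lm}\,G^a_{\mu\nu}\,\bar e_8^a\sigma^{\mu\nu}e_L+{\rm H.c.}\Big).\label{eq:lag}
\end{align}
As in that work, we neglect all other higher dimensional operators and require $M\le\Lm$. The width, $\Gamma=\alpha_sM^3/(4\Lm^2)$, is then at most about 2\% of $M$. For $M\ge1.5$ TeV and $\Lm\le10^6$ TeV, $c\tau$ is at most a few microns, so the decay is prompt.

\subsection{Pair production}

A Dirac octet consists of two degenerate Majorana octets that QCD does not mix. Up to closed loops of the second Majorana field, its QCD pair production cross section $\sigma_{\rm p}$ is therefore twice that of a gluino with decoupled squarks. We take the gluino cross section at approximate NNLO+NNLL accuracy from Ref.~\cite{NNLL}. The resulting values of $\sigma_{\rm p}$ are listed in Table~\ref{tab:yield}. We also use $\sigma_{\rm p}=0.0336$ fb at 2.8 TeV and 0.0124 fb at 3.0 TeV, and we interpolate logarithmically.

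For finite $\Lm$, electron exchange contributes to $gg\to e_8\bar e_8$. It is not parametrically small when $\Lm\approx M$, and it could interfere destructively. However, the color algebra limits its effect. Let $a,b$ be the colors of the gluons, $c,d$ those of the LGs, and $(F^a)_{cd}=-if^{acd}$. Let $\beta$ be the LG velocity and $z$ the cosine of the scattering angle in the pair rest frame. For every spin configuration the QCD amplitude factorizes as~\cite{GHL}
\begin{equation}
\mathcal M_{\rm QCD}=(C_++\beta z\,C_-)\,\mathcal A,
\end{equation}
where $C_\pm=(F^aF^b\pm F^bF^a)_{cd}$ and $\mathcal A$ carries no color. Since the electron is a color singlet, the exchange diagrams lie in the span of $D_\pm=\delta^{ac}\delta^{bd}\pm\delta^{ad}\delta^{bc}$. Using $f^{abc}f^{abc}=24$, ${\rm Tr}\,F^aF^bF^bF^a=72$ and ${\rm Tr}\,F^aF^bF^aF^b=36$, we find
\begin{gather}
|C_+|^2=216,\quad |C_-|^2=72,\quad C_\pm\cdot D_\pm=\mp48,\nonumber\\
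|D_+|^2=144,\quad |D_-|^2=112.
\end{gather}
Tensors with opposite subscripts are orthogonal. The part of $\mathcal M_{\rm QCD}$ orthogonal to $D_\pm$ cannot be cancelled. Hence, after summing over colors,
\begin{align}
\frac{|\mathcal M|^2}{|\mathcal M_{\rm QCD}|^2}
&\ge\frac{216-\frac{48^2}{144}+\beta^2z^2\big(72-\frac{48^2}{112}\big)}{216+72\beta^2z^2}\nonumber\\
&=\frac{200+\frac{360}{7}\beta^2z^2}{216+72\beta^2z^2}\ \ge\ \frac{55}{63}.\label{eq:color}
\end{align}
This holds for every spin state, so it survives the decays and any cuts. The $q\bar q$ channel has no exchange diagram. Thus, at tree level, the selected pair yield for any $\Lm$ is at least $55/63$ of the pure QCD yield. We apply this factor to the whole of $\sigma_{\rm p}$ and need only QCD kinematics from here on.

At tree level in QCD, each LG is unpolarized. Parity forbids a polarization in the scattering plane, and a normal polarization requires an absorptive phase. The electron directions $\mathbf n_{1,2}$ in the two parent rest frames are therefore distributed as
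\begin{equation}
(1+\mathbf n_1\!\cdot\mathsf C\,\mathbf n_2)\,\frac{d\Omega_1d\Omega_2}{(4\pi)^2},
\qquad |\mathbf n_1\!\cdot\mathsf C\,\mathbf n_2|\le1.\label{eq:spin}
\end{equation}
The inequality follows from positivity at $\pm\mathbf n_1$. Each decay alone is isotropic, and any joint probability is at most twice its uncorrelated value. We use nothing else about $\mathsf C$. This also covers large $\Lm$, where the $e_8$ hadronizes and may lose spin information before decaying.

We need only rough information on $\beta$. The pair has mass $Q=2M/\sqrt{1-\beta^2}$. For S-wave production, $\hat\sigma\propto\beta/Q^2$, and a parton luminosity that falls as a power of $Q$, one has
\begin{equation}
\frac{d\sigma_{\rm p}}{d\beta}\propto\beta^2(1-\beta^2)^{n-1},\qquad\sigma_{\rm p}\propto M^{-2n}.\label{eq:beta}
\end{equation}
The cross sections give $n=6.6$ between 2.5 and 2.7 TeV, $n=7.1$ between 2.7 and 3.0 TeV, and smaller values at lower masses. The exact $q\bar q$ cross section has a further factor $1-\beta^2/3$, which adds at most $1/3$ to the effective $n$. We take $n=8$, which moves events towards the threshold, where the efficiency is lower. The intervals of $\beta$ with edges $0,\,0.3,\,0.4,\,0.5,\,1$ then have probabilities
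\begin{equation}
w_k=0.33,\ \ 0.26,\ \ 0.22,\ \ 0.19,\label{eq:w}
\end{equation}
and 99\% of the events have $\beta^2<1/2$.

\subsection{Single production}

We keep only $q\bar q\to g^*\to e_8e$, since the other initial states can only add events. Let $p$ and $k$ be the LG and electron momenta and $P=p+k$. The spin-summed square of the dipole current, contracted with $-g_{\mu\nu}$, is $g_s^2/\Lm^2$ times
\begin{equation}
8(p\!\cdot\!P)(k\!\cdot\!P)-2P^2(p\!\cdot\!k)=(\hat s-M^2)(\hat s+2M^2).
\end{equation}
For a massless vector current the same contraction gives $4\hat s$, and the cross section without color is $4\pi\alpha_s^2/(3\hat s)$. We include the phase space factor $1-r$ with $r=M^2/\hat s$, the color factor $4/9$ and both charges, and obtain
\begin{equation}
\hat\sigma_{\rm s}=\frac{8\pi\alpha_s^2}{27\Lm^2}(1-r)^2(1+2r).
\end{equation}
The signal of Ref.~\cite{CMSstar} is $q\bar q\to e^*e$ through a contact interaction of scale $\Lm_*$. Its cross section is $\hat\sigma_*=\pi\hat s(1-r_*)^2(2+r_*)/(9\Lm_*^4)$, with $r_*=M_{e^*}^2/\hat s$~\cite{BSZ}. Both processes are flavor universal, so the parton luminosity cancels in the ratio of their spectra,
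\begin{equation}
\mathcal R(\hat s)=\frac{8\alpha_s^2\Lm_*^4}{3\Lm^2\hat s}\,
\frac{(1-r)^2(1+2r)}{(1-r_*)^2(2+r_*)}.\label{eq:ratio}
\end{equation}

\section{Recast Analysis and New Limits}\label{sec:recast}

The $e^*$ search~\cite{CMSstar} uses $L=77.4$ fb$^{-1}$ and requires
\begin{enumerate}
\item two isolated electrons with $|\eta|<2.5$, outside the calorimeter transition region, and with $p_{\rm T}>230$ and 35 GeV,
\item at least two anti-$k_{\rm T}$ jets of radius $R=0.4$ with $p_{\rm T}>50$ GeV, for which we also demand $|\eta|<2.4$,
\item $m_{ee}>500$ GeV.
\end{enumerate}
Events are binned in $m_{eejj}$, formed with the two leading jets. CMS observes five events between 3.25 and 4.5 TeV and none between 4.5 and 10 TeV. The expected backgrounds are 1.6 and 0.24 events. The signal above 10 TeV is negligible. With no background subtraction, the 95\% confidence level (CL) Poisson limits on the signal with $m_{eejj}>m_0$ are
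\begin{equation}
N_{95}=\begin{cases}10.5,&m_0=3.25\TeV,\\ 3.0,&m_0=4.5\TeV.\end{cases}\label{eq:n95}
\end{equation}
We compare these with
\begin{equation}
N_{\rm p}=\tfrac{55}{63}\,L\,\sigma_{\rm p}\,\epsilon_{\rm d}\,A\,F.\label{eq:np}
\end{equation}
Here $A$ is a lower bound on the acceptance of the $\eta$, $p_{\rm T}$ and $m_{ee}$ cuts, and $F$ is a lower bound on the probability that $m_{eejj}>m_0$. The first bound will be uniform in $\beta$ and the second in the decay angles, so they can be multiplied.

The factor $\epsilon_{\rm d}$ covers the trigger, identification, isolation and the transition region. CMS finds a total efficiency of about 55\% for a heavy $e^*$, whose decay products have $p_{\rm T}\sim1$ TeV like ours~\cite{CMSstar}. It finds the same value for heavy scalar LQ pairs, which have our topology~\cite{CMSLQ}. We set $\epsilon_{\rm d}=0.55$. These figures already contain the kinematic losses of the CMS signals, so Eq.~\eqref{eq:np} counts such losses twice.

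\subsection{Acceptance}

We add up the probabilities of failing the individual cuts.

\emph{Pseudorapidity.} Consider a parent of rapidity $y$ and boost along the beam until its velocity $v$ is transverse. Let $c=\tanh(\eta-y)$ for one of its daughters. Averaging the boosted isotropic distribution over the azimuth gives
\begin{equation}
dP=\frac{(1-v^2)\,dc}{2(1-v^2+v^2c^2)^{3/2}}.
\end{equation}
For $c_0=\tanh(\eta_0-y)>0$, it follows that
\begin{align}
P(\eta>\eta_0)&=\frac12\bigg(1-\frac{c_0}{\sqrt{1-v^2+v^2c_0^2}}\bigg)\nonumber\\
&\le\frac{1-c_0}{2}<e^{-2(\eta_0-y)}.
\end{align}
The last bound is trivial for $c_0\le0$. Summing over both hemispheres and the four particles, the loss is below $4(e^{-5}+e^{-4.8})h=0.06\,h$, where $h=\langle\cosh2y\rangle$.

To fix $h$, we let the rapidity of the pair be flat up to its kinematic limit $Y=\ln(13\TeV/Q)$. This is much broader than the real distribution, which vanishes at that limit. For S-wave production it gives
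\begin{equation}
h=\frac{\sinh2Y}{2Y}\Big(\frac{2\,{\rm artanh}\,\beta}{\beta}-1\Big).
\end{equation}
For $\beta^2\le1/2$ this is below 2.1 when $M\ge2.2$ TeV, and below 3.2 when $M\ge1.5$ TeV. We use these two values.

\emph{Dielectron mass.} Let $p_i$ be the parent momenta, $k_i$ the electron momenta, and $p_1\cdot p_2=M^2\cosh\xi$. For uncorrelated decays and fixed $k_1$, $m_{ee}^2$ is uniform on $[0,2k_1\cdot p_2]$. Further, $2k_1\cdot p_2=M^2(\cosh\xi-c'\sinh\xi)$, with $c'$ uniform on $[-1,1]$. Including the factor of two allowed by Eq.~\eqref{eq:spin},
\begin{equation}
P(m_{ee}<m)\le\Big\langle\frac{2m^2}{2k_1\!\cdot p_2}\Big\rangle
=\frac{2m^2}{M^2}\frac{\xi}{\sinh\xi}\le\frac{2m^2}{M^2}.
\end{equation}

\emph{Smaller losses.} We evaluate these at threshold. A daughter has $p_{\rm T}<p_0$ with probability $1-\sqrt{1-4p_0^2/M^2}$, and the 230 GeV cut is failed only if both electrons are soft. With Eq.~\eqref{eq:spin}, the $p_{\rm T}$ cuts remove less than 0.012 for $M\ge1.5$ TeV. Two uncorrelated isotropic directions fall within $\Delta R<R$ with probability $R^2/6$, and such overlaps are part of $\epsilon_{\rm d}$. Spin correlations weight the $gg$ overlap by $1+\mathbf n\cdot\mathsf C\mathbf n$ and each of the two $eg$ overlaps by $1-\mathbf n\cdot\mathsf C\mathbf n$. They therefore add at most $R^2/6=0.027$.

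Altogether, we take
\begin{equation}
A=0.96-0.06\,h-0.5\TeV^2/M^2.\label{eq:A}
\end{equation}

\subsection{Four-body mass}

Without radiation, $m_{eejj}=Q\ge2M$. Radiation that leaves the two gluon jets lowers this mass. Let $K$ be the total momentum lost from the two decays. Let $XM/2$ be the sum of the two lost energies, each measured in its parent's rest frame. The boost to the pair rest frame increases an energy by at most the factor $(1+\beta)Q/(2M)$, so $K^0\le(1+\beta)XQ/4$ in that frame. Since $K^2\ge0$,
\begin{equation}
m_{eejj}^2=Q^2-2QK^0+K^2\ge Q^2\Big[1-\frac{1+\beta}{2}X\Big].
\end{equation}
With $q=m_0/(2M)$, the event passes whenever $X<u(\beta)$, where
\begin{align}
u(\beta)&=\frac{2\,[1-q^2(1-\beta^2)]}{1+\beta}\nonumber\\
&=4q(1-q)+\frac{2(1-q-q\beta)^2}{1+\beta}.\label{eq:u}
\end{align}
This sufficient condition is exact for all decay and emission angles. The function $u$ decreases up to $\beta=1/q-1$ and increases afterwards.

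We obtain the distribution of $X$ in the leading logarithmic approximation for small radius jets~\cite{smallR}. Follow the harder branch at each splitting. Emissions outside the jet with energy fraction $0<x<1/2$ occur independently, with density $t\,p(x)\,dx$. For $C_A=3$ and five flavors,
\begin{align}
p(x)={}&6\Big[\frac{1-x}{x}+\frac{x}{1-x}+x(1-x)\Big]\nonumber\\
&+5\big[x^2+(1-x)^2\big].
\end{align}
We add the fractions $x$ instead of compounding them, and we keep the gluon kernel even after $g\to q\bar q$. Both choices overstate the loss.

To fix $t$, including its constant term, we use the soft radiation pattern of a heavy octet decaying to a gluon and a singlet,
\begin{equation}
dN=\frac{\alpha_sC_A}{2\pi}\frac{dx}{x}\Big(\frac{2}{1-\cos\vartheta}-1\Big)d\cos\vartheta.
\end{equation}
Integrating outside a cone of angle $\vartheta_0$ gives $6t\,dx/x$, with $t=(\alpha_s/2\pi)[\ln(4/\vartheta_0^2)-1]$. For a slow parent and a jet at polar angle $\theta$, we have $\vartheta_0=R\sin\theta$ and $\langle\ln\sin\theta\rangle=\ln2-1$. We use the mean value,
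\begin{equation}
t=\frac{\alpha_s}{2\pi}\Big(1+\ln\frac1{R^2}\Big)=0.045.
\end{equation}
Here $\alpha_s=0.10$, since the relevant emissions have transverse momenta of a few hundred GeV relative to the jet.

The difference $p(x)-6/x=6x/(1-x)-4x(1-x)-1$ is positive only for $x\gtrsim0.22$. Its integral from there to $1/2$ is 0.457, which is less than $6\ln1.08=0.462$. Hence
\begin{equation}
\int_x^{1/2}p(x')\,dx'\le6\ln\frac{x_0}{x},\qquad x_0=0.54.
\end{equation}
The loss from the two jets is therefore stochastically smaller than the sum of the points of a Poisson process with density $a\,dx/x$ on $(0,x_0)$, where $a=12t=0.54$.

For $u\le x_0$, this process has no point above $u$ with probability $(u/x_0)^a$. Given that, scale invariance makes the probability that the sum is below $u$ a constant. The constant is fixed by the Laplace transform of the sum at large $\nu$,
\begin{equation}
\exp\Big[-a\!\int_0^{x_0}\!\frac{dx}{x}(1-e^{-\nu x})\Big]\to(e^{\gamma_E}\nu x_0)^{-a}.
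\end{equation}
It equals $e^{-\gamma_Ea}/\Gamma(1+a)=0.824$, the multiple emission factor familiar from event shapes~\cite{CTTW}. For $u>x_0$ we use the value at $x_0$. Thus
\begin{equation}
F=\frac{e^{-\gamma_Ea}}{\Gamma(1+a)}\sum_{k=1}^4w_k\Big(\frac{u_k}{x_0}\Big)^a,\label{eq:F}
\end{equation}
where $u_k$ is the minimum of $u(\beta)$ on the $k$-th interval of Eq.~\eqref{eq:w}, clipped to $[0,x_0]$. For example, $M=2.5$ TeV and $m_0=4.5$ TeV give $q=0.9$, $u_k=0.360,\,0.404,\,0.457,\,0.523$ and $F=0.722$.

Equation~\eqref{eq:F} omits hadronization, detector resolution and the occasional selection of an initial state jet. The full CMS simulation gives a rough check on these effects. For a 5 TeV $e^*$, the bin edge is also 0.9 times the threshold, and 91\% of the selected events lie above it~\cite{CMSstar}. Rescaling $a$ by $C_F/C_A$ for quark jets, Eq.~\eqref{eq:F} gives 90\%. The check is only indicative, because the $e^*$ kinematics differ from ours.

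\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$M$ & $\sigma_{\rm p}$ & $m_0$ & $A$ & $F$ & $N_{\rm p}$ & $N_{95}$\\
(TeV) & (fb) & (TeV) & & & &\\
\hline
1.5 & 31.4 & 3.25 & 0.546 & 0.112 & 71 & 10.5\\
1.8 & 5.86 & 3.25 & 0.614 & 0.715 & 96 & 10.5\\
2.0 & 2.02 & 3.25 & 0.643 & 0.824 & 40 & 10.5\\
2.2 & 0.712 & 3.25 & 0.731 & 0.824 & 15.9 & 10.5\\
\hline
2.2 & 0.712 & 4.5 & 0.731 & 0.283 & 5.47 & 3.0\\
2.3 & 0.426 & 4.5 & 0.739 & 0.481 & 5.63 & 3.0\\
2.4 & 0.256 & 4.5 & 0.747 & 0.623 & 4.43 & 3.0\\
2.5 & 0.154 & 4.5 & 0.754 & 0.722 & 3.11 & 3.0\\
2.6 & 0.0924 & 4.5 & 0.760 & 0.791 & 2.06 & 3.0\\
2.7 & 0.0556 & 4.5 & 0.765 & 0.824 & 1.30 & 3.0\\
\end{tabular}
\end{ruledtabular}
\caption{Pair production cross sections at 13 TeV, the factors of Eqs.~\eqref{eq:A} and \eqref{eq:F}, and the yields of Eq.~\eqref{eq:np} in the search of Ref.~\cite{CMSstar}. A mass is excluded when $N_{\rm p}>N_{95}$.}\label{tab:yield}
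\end{table}

\subsection{Mass limit}

Table~\ref{tab:yield} shows that $N_{\rm p}>N_{95}$ from 1.5 TeV up to 2.51 TeV. Lighter masses are covered by the earlier limits~\cite{GN,MMS}. Our main result is therefore
\begin{equation}
M>2.5\TeV\quad\text{at 95\% CL},\label{eq:main}
\end{equation}
for all $M\le\Lm\lesssim10^6$ TeV. For $\Lm\gg M$, the factor $55/63$ can be dropped and the crossing moves to 2.54 TeV.

As is customary, Eq.~\eqref{eq:main} uses the central cross section, which has a sizable parton distribution uncertainty at these masses. If all yields are lowered by 30\%, the whole range up to 2.4 TeV remains excluded. For comparison, raising $t$ by a third lowers the yield at 2.5 TeV by 16\%. In the other direction, a total efficiency of 0.55 would give 2.65 TeV. Our conservative choices thus cost at most about 0.15 TeV.

\subsection{Limits in the $M$-$\Lm$ plane}

Following the strategy of Refs.~\cite{MMS,MMS15}, we now add the single production. This step is an estimate, and Eq.~\eqref{eq:main} does not depend on it.

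For $M_{e^*}=2$ TeV, $\Lm_*=10$ TeV and gauge couplings $f=f'=0.1$, CMS expects 56.1, 28.3 and 5.7 signal events above 2.5, 3.25 and 4.5 TeV~\cite{CMSstar}. These yields contain a branching ratio of at most $18/25$~\cite{BSZ}. Its product with a QCD $K$-factor of about 1.3~\cite{Majhi} is below one, so we lose signal by not dividing it out. The logarithmic slope of the yields grows from 0.91 to $1.28\TeV^{-1}$ between the two intervals. If it does not decrease beyond 4.5 TeV, the mean $m_{eejj}$ in the last bin is below 5.3 TeV. Since $\mathcal R$ is decreasing and essentially convex in $\sqrt{\hat s}$ there, we evaluate it at $\sqrt{\hat s}=5.5$ TeV, which leaves room for the energy lost from the jets.

An $e_8e$ event also needs a second jet from radiation. The soft emission pattern for $q\bar q$ annihilation into a slow octet is $(\alpha_s/2\pi)(4C_F/\sin^2\theta-C_A)\,d\cos\theta\,d\ln p_{\rm T}$. It gives 0.94 emissions with $|\eta|<2.4$ and $p_{\rm T}$ between 50 GeV and 1 TeV. The decay adds about $6t\ln10=0.62$. A second jet is then present with probability near $1-e^{-1.56}=0.79$, and we take the efficiency relative to the $e^*$ sample to be 0.7. With $\alpha_s(M)=0.08$, Eq.~\eqref{eq:ratio} gives
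\begin{equation}
N_{\rm s}\simeq0.7\times5.7\,\mathcal R=\frac{14\TeV^2}{\Lm^2}(1-r)^2(1+2r),\label{eq:ns}
\end{equation}
where $r=(M/5.5\TeV)^2$. The condition $N_{\rm p}+N_{\rm s}<3.0$ requires $\Lm\gtrsim5$, 3.6 and 3.0 TeV for $M=2.55$, 2.60 and 2.65 TeV. The contour meets the line $\Lm=M$ at about 2.7 TeV.

Finally, we turn to the LQ search~\cite{CMSLQ}. Its selection for 2.4 TeV LQs contains no event in 138 fb$^{-1}$, with an expected background of $0.45\pm0.10$. We keep this selection for heavier LGs and write its efficiency as $0.55\,\kappa$. Requiring $\frac{55}{63}\times138\ {\rm fb}^{-1}\times0.55\,\kappa\,\sigma_{\rm p}<3.0$ gives
\begin{equation}
M>(2.74+0.20\ln\kappa)\TeV.\label{eq:bdt}
\end{equation}
We expect $\kappa\approx1$. The BDTs accept nearly all heavy LQ events, a heavier LG lies further from the background, and CMS applies its scalar efficiency to vector LQs as well. However, we have not derived $\kappa$, so Eq.~\eqref{eq:bdt} is conditional. It improves on Eq.~\eqref{eq:main} for $\kappa\gtrsim1/3$.

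The two searches share data, but both signal regions are empty, and hence so is their union. The limit of 3.0 events therefore applies to the sum of the pair yield in the LQ search and the single yield of Eq.~\eqref{eq:ns}. For $\kappa=1$, this requires $\Lm\gtrsim3.9$ TeV at $M=2.8$ TeV, and the contour meets $\Lm=M$ at about 2.9 TeV.

\section{Future Prospects}\label{sec:future}

If the cut-based search were repeated with 300 fb$^{-1}$ at 13 TeV, its last bin would contain 0.93 background events. The median outcome is one event, for which the CL$_s$ limit is 4.1 signal events. With our efficiency bound, this corresponds to $\sigma_{\rm p}=0.045$ fb, or $M\approx2.75$ TeV. A total efficiency of 0.55 would give about 2.85 TeV. At $M=3$ TeV, pair production would supply only about 1.1 events, and Eq.~\eqref{eq:ns} indicates a sensitivity to $\Lm\lesssim3.8$ TeV. Progress much beyond this mass will thus rely increasingly on the single production.

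\section{Discussions and Conclusions}\label{sec:end}

We have used the 13 TeV CMS $eejj$ data to raise the $\Lm$-independent limit on the color octet electron from 1.55 TeV to 2.5 TeV. For prompt decays and $M\le\Lm$, the newly excluded region contains the whole region excluded in Ref.~\cite{MMS}. It also contains the 139 fb$^{-1}$ and 3 ab$^{-1}$ benchmarks of Ref.~\cite{Almeida} quoted in the introduction. A model described by Eq.~\eqref{eq:lag}, with an $e_8$ below the compositeness scale, must now have $\Lm>2.5$ TeV, compared with about 2 TeV before.

The ingredients have different status. Equations~\eqref{eq:color} and \eqref{eq:spin} are exact at tree level, and Eq.~\eqref{eq:u} is exact kinematics. The efficiency bound also uses the detector efficiency published by CMS, deliberately pessimistic velocity and rapidity distributions, and leading logarithmic jet evolution. It is a bound within these approximations and does not replace a full experimental analysis. The extensions to 2.7--2.9 TeV depend, in addition, on the estimate \eqref{eq:ns} or on $\kappa$. Form factors or other decay modes, which Eq.~\eqref{eq:lag} omits, would change the limits. This caveat matters most when $\Lm$ is below the partonic energies of 5--6 TeV probed here.

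The same analysis applies to the color octet muon. Ref.~\cite{CMSstar} reports one $\mu\mu jj$ event above 4.5 TeV and three above 3.25 TeV, so $N_{95}=4.74$ and 7.75. With $\epsilon_{\rm d}=0.73$ and $|\eta_\mu|<2.4$, the yields in Table~\ref{tab:yield} grow by a factor of about 1.3. Masses between 1.5 and 2.4 TeV are therefore excluded for this particle too.

\end{document}
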